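# Classical Hamiltonian Time Crystals – Which Knots Rotate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed polygonal string with Lie–Poisson dynamics is a Hamiltonian time crystal when it rotates at a minimum of its energy. Simulations of a twelve-link trefoil have suggested that knotting favours such motion. We determine which knots generically produce it. Take any rotation invariant Hamiltonian and add a correction from an explicit finite-dimensional family of few-body terms. For almost every correction, a knotted energy minimum can be at rest only if it has a rotary reflection symmetry or two mirror planes. The corrections may be arbitrarily small, and they preserve parity and the equivalence of the monomers. It follows that every chiral knot is generically a time crystal, and so is every nontrivial knot when the number of links is prime. The criterion is sharp: a knot that admits one of the two symmetries has a static ground state for an open set of Hamiltonians. For Coulomb and Pauli repulsion we prove that knotted minima exist in an explicit parameter regime, and that small corrections leave the unknotted ground state exactly at rest.

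## 1. Introduction

Wilczek and Shapere asked whether a system can keep moving in its state of lowest energy [1, 2]. No-go theorems exclude this for unconstrained ground states [3, 4], but the motion becomes possible when the energy is minimized at fixed values of conserved charges [5, 6]. A quantum version of this mechanism has recently been given [7]. The basic classical example is a closed chain of rigid links, which rotates with an angular velocity set by the Lagrange multiplier of the closure condition.

Dai, Niemi and Peng proposed that topology can cause this rotation [8, 9]. For twelve identical repelling monomers they found numerically that the unknot is at rest while the trefoil rotates, and they argued that knotted strings are usually timecrystalline. They attributed this to a conflict between the knot and the symmetry of the Hamiltonian [8]. A role for the chirality of the trefoil was anticipated in [10]. We know of no proof of the proposal for any knot, and of no criterion for the exceptions.

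Here we supply both, with "usually" meaning for almost every value of finitely many coupling constants. The results are as follows.

- A knotted energy minimum generically rotates, unless it has a rotary reflection or two mirror planes. This holds for every number $N$ of links.
- These symmetries are impossible for chiral knots, for prime knots when $N$ is odd, and for all nontrivial knots when $N$ is prime.
- A hyperbolic knot is generically timecrystalline for every $N$ if and only if it is not positive amphichiral.
- For the Coulomb–Pauli energy of [9] with a small generic correction, the unknot is at rest while these knots rotate.

The closest general result is due to Patrick and Roberts: for a generic Hamiltonian with a free $SO(3)$ symmetry, a relative equilibrium of zero momentum has nonzero velocity [11]; see also [12]. That statement cannot distinguish knots from the unknot, because its perturbations break parity and the equivalence of the monomers. When these symmetries are kept, a few-body term acts identically on any two parts of the string that happen to have the same shape. Our main task is to show that such coincidences can hold the string at rest only when they come from a true symmetry. The idea of studying coincidences that survive perturbation is borrowed from the theory of rigid synchrony in networks [13].

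We first derive a selection rule for the angular velocity, and then prove that generically there is no other obstruction to rotation. After that we treat the Coulomb–Pauli energy, and finally we translate the results into knot theory.

## 2. Theory Of Timecrystalline Strings

We use the model of [5, 9]. A *string* is a point $\mathbf n=(\mathbf n_j)_{j\in\mathbb Z_N}$ of $\mathcal M=(\mathbb S^2)^N$, with $N\ge5$. The unit vectors $\mathbf n_j=\mathbf x_{j+1}-\mathbf x_j$ are its links, and they evolve according to

$$
\dot{\mathbf n}_j=-\,\mathbf n_j\times\frac{\partial H}{\partial \mathbf n_j}. \tag{1}
$$

The Hamiltonian is smooth and rotation invariant on an open invariant subset of $\mathcal M$. It therefore conserves $\mathbf G=\sum_j\mathbf n_j$. The string is *closed* when $\mathbf G=0$.

If the links are not all parallel, $d\mathbf G$ is surjective. Such a closed string is *critical* for $H$ among closed strings when

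$$
dH+\boldsymbol\lambda\cdot d\mathbf G=0 \tag{2}
$$

for a vector $\boldsymbol\lambda$, which is then unique. Equation (1) becomes $\dot{\mathbf n}_j=-\boldsymbol\lambda\times\mathbf n_j$. Thus the string is static if $\boldsymbol\lambda=0$, and otherwise it rotates rigidly with period $2\pi/|\boldsymbol\lambda|$.

A *time crystal* is a local minimum among closed strings with $\boldsymbol\lambda\ne0$. A *ground state of knot type $K$* minimizes $H$ among embedded closed strings of that type. It is a local minimum, since the knot type is locally constant.

A *relabelling at the vertex $v$* is a map $g:j\mapsto v+\epsilon j$ with $\epsilon=\pm1$. The $2N$ relabellings form the dihedral group $D_N$. The relabelled string has vertices $\mathbf x_{g(j)}$ and links

$$
\mathbf n^g_j=\mathbf n_{v+j}\quad(\epsilon=+1),\qquad
\mathbf n^g_j=-\mathbf n_{v-1-j}\quad(\epsilon=-1). \tag{3}
$$

We have $(\mathbf n^\gamma)^g=\mathbf n^{\gamma g}$ and $\mathbf G(\mathbf n^g)=\epsilon\,\mathbf G(\mathbf n)$. We call $H$ *fully symmetric* if it is invariant under $O(3)$ and $D_N$. This describes a ring of identical achiral monomers.

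A *symmetry* of a string is a pair $(g,R)\in D_N\times O(3)$ with $\mathbf n^g=R\mathbf n$. A vector $\boldsymbol\xi$ is *allowed* if

$$
\epsilon R\,\boldsymbol\xi=\boldsymbol\xi\qquad\text{for every symmetry }(g,R). \tag{4}
$$

We say that the string is *pinned* if only $\boldsymbol\xi=0$ is allowed.

**Selection rule.** *If $H$ is fully symmetric, the multiplier of a critical string is allowed. In particular, a pinned critical string is static.*

Indeed, the map $\Psi:\mathbf m\mapsto R^{-1}\mathbf m^g$ fixes $\mathbf n$ and preserves $H$, and

$$
\Psi^*(\boldsymbol\xi\cdot d\mathbf G)=(\epsilon R\boldsymbol\xi)\cdot d\mathbf G. \tag{5}
$$

Pulling back (2) and using the uniqueness of $\boldsymbol\lambda$ gives (4).

We next identify the pinned strings. The point groups of knots are known [14, 15], and we need only a short argument. By a *rotary reflection* we mean an element of $O(3)$ with determinant $-1$ and no nonzero fixed vector. The inversion $-1$ is included.

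**Lemma 1.** *An embedded nonplanar closed string is pinned if and only if it is invariant under a rotary reflection or has two distinct mirror planes.*

*Proof.* Put the centroid at the origin. The symmetries are then the orthogonal maps that preserve the polygon, and $g$ and $R$ determine each other. A nontrivial symmetry with $\epsilon=+1$ fixes no point of the polygon. A symmetry with $\epsilon=-1$ is an involution that fixes exactly two of its points.

A rotary reflection fixes only the origin, so it has $\epsilon=+1$, and (4) gives $\boldsymbol\xi=0$. The polygon must cross any mirror plane, so a mirror has $\epsilon=-1$, and (4) makes $\boldsymbol\xi$ normal to the mirror. Two distinct mirrors again give $\boldsymbol\xi=0$.

Conversely, suppose there is no rotary reflection and at most one mirror. The symmetries with $\epsilon=+1$ then form a cyclic group of proper rotations, with generator $R$. If $R=1$, there is at most one further symmetry. It is an involution with $\epsilon=-1$, and its eigenvectors of eigenvalue $-1$ are allowed.

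If $R\ne1$, let $\mathbf z$ span its axis. A symmetry $T$ with $\epsilon=-1$ satisfies $TRT=R^{-1}$, so $T\mathbf z=\pm\mathbf z$. Suppose $T\mathbf z=\mathbf z$. If $T$ is a mirror, then $TR$ is a second mirror. If $T$ is the half-turn about $\mathbf z$, it commutes with $R$, so $R^2=1$ and $R=T$, although their signs $\epsilon$ differ. Both cases are impossible. Hence $T\mathbf z=-\mathbf z$ for every such $T$, and $\mathbf z$ is allowed. ∎

## 3. Family Of Timecrystalline Hamiltonians

We now show that the selection rule is generically the only obstruction to rotation. Fix an integer $\kappa\ge2$ and put

$$
\rho=3\kappa-2,\qquad I=\{-\rho,\dots,\rho-1\}.
$$

The links with indices in $I$ form a *window* centred at vertex $0$. It may wrap around the ring. A *cluster* is a list $S=(-1,0,p,q,m)$ with $p,q,m\in I$, repetitions being permitted. Let $w_S(\mathbf n)\in\mathbb R^{10}$ consist of the scalar products between these five links. Our corrections are

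$$
P_f(\mathbf n)=\sum_S\ \sum_{g\in D_N} f_S\big(w_S(\mathbf n^g)\big), \tag{6}
$$

where each $f_S$ is a polynomial of degree at most $4N$. The coupling constants $f=(f_S)$ form a finite-dimensional vector space $\mathcal F$. Every $P_f$ is fully symmetric, and each of its terms involves at most five links.

Call a string *$\kappa$-spatial* if any $2\kappa$ consecutive links span $\mathbb R^3$.

**Theorem 1.** *Let $H_0$ be any smooth rotation invariant Hamiltonian. There is a set $Z\subset\mathcal F$ of measure zero such that, for $f\notin Z$, every $\kappa$-spatial static critical string of $H_0+P_f$ is pinned. If $H_0$ is semialgebraic, $Z$ lies in a proper algebraic subset of $\mathcal F$.*

For $\kappa\ge N/2$ the theorem covers every nonplanar string, hence every knotted one. For $\kappa=2$ the corrections act within eight consecutive links, however long the ring, and the theorem covers all strings with no four consecutive links coplanar. When $H_0$ is fully symmetric, the selection rule gives the converse, so that these critical strings are static *if and only if* they are pinned.

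### 3.1 Counting the conditions for rest

A nonplanar string is determined up to $O(3)$ by its Gram matrix $(\mathbf n_i\cdot\mathbf n_j)$. These matrices form a smooth semialgebraic manifold $\mathcal S$. A covector on $\mathcal S$ at $\mathbf n$ is a linear form on $T_{\mathbf n}\mathcal M$ that vanishes on rigid rotations. Locally $H_0$ has at most two smooth branches on $\mathcal S$, one for each handedness, and we treat them separately. By (2), a closed string is static and critical exactly when $dH=0$ on the whole tangent space of $\mathcal S$.

Write $c_v=\mathbf n_{v-1}\cdot\mathbf n_v$, and call the vertex $v$ *bent* if $|c_v|\ne1$. For both relabellings $g$ at $v$ we have $\mathbf n^g_{-1}\cdot\mathbf n^g_0=c_v$. In a $\kappa$-spatial string, consecutive bent vertices are at most $2\kappa-2$ links apart. Otherwise $2\kappa-1$ parallel links and the next link would be coplanar.

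**Lemma 2.** *Let $\mathbf n$ be $\kappa$-spatial.*

*(a) The covectors $dc_v$ of the bent vertices are linearly independent.*

*(b) At each bent vertex choose a relabelling $g$ and an index $p\in I$ such that $\mathbf n^g_{-1},\mathbf n^g_0,\mathbf n^g_p$ is a basis. The differentials of all the products $\mathbf n^g_a\cdot\mathbf n^g_m$, with $a\in\{-1,0,p\}$ and $m\in I$, span the cotangent space of $\mathcal S$.*

*Proof.* (a) Suppose $\sum_v a_v\,dc_v=0$, with $a_v=0$ at vertices that are not bent. Varying the link $\mathbf n_j$ alone gives

$$
a_j\,\mathbf n_{j-1}\times\mathbf n_j=a_{j+1}\,\mathbf n_j\times\mathbf n_{j+1}.
$$

This vector is therefore independent of $j$ and orthogonal to every link. It vanishes, and so do all the $a_v$.

(b) A variation that annihilates these differentials acts as an infinitesimal rotation on each chosen basis, and hence on its whole window. The windows of consecutive bent vertices overlap in at least $2\kappa$ consecutive links, which span $\mathbb R^3$. Their rotations therefore agree, and the variation is a rigid rotation of the string. ∎

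Partition the $\kappa$-spatial closed strings in $\mathcal S$ according to which of the equalities $w_S(\mathbf n^g)=w_S(\mathbf n^{g'})$ hold. There are finitely many parts. Each is semialgebraic, and is therefore a finite union of smooth manifolds [16]. Let $Y$ be one of these manifolds and let $\mathbf n\in Y$.

For a cluster $S$, a *class* $C$ is a maximal set of relabellings with a common value $w_C$ of $w_S(\mathbf n^g)$. We claim that the space $V_{\mathbf n}=\{dP_f(\mathbf n):f\in\mathcal F\}$ is spanned by the class averages

$$
\frac1{|C|}\sum_{g\in C}d\big[w_S^{\,b}(\mathbf n^g)\big],\qquad b=1,\dots,10. \tag{7}
$$

By the chain rule every $dP_f$ is a combination of these. Conversely, the polynomial

$$
f_S(w)=(w^b-w_C^b)\prod_{C'\neq C}|w-w_{C'}|^2
$$

has degree less than $4N$ and produces a nonzero multiple of (7).

On $T_{\mathbf n}Y$ all the terms of the average (7) agree. By Lemma 2(b), the restriction map

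$$
V_{\mathbf n}\longrightarrow T^*_{\mathbf n}Y \tag{8}
$$

is therefore surjective. So either $\dim V_{\mathbf n}>\dim Y$, or (8) is injective.

Suppose that $\dim V_{\mathbf n}>\dim Y$. Choose $\dim Y+1$ local vector fields on $\mathcal S$ on which $V_{\mathbf n}$ has full rank. Require that $H_0+P_f$ have zero derivative along each of them at a point $y\in Y$. These equations are affine in $f$, and their linear part is surjective for $y$ near $\mathbf n$. Their solutions $(y,f)$ thus form a manifold of dimension $\dim\mathcal F-1$, whose projection to $\mathcal F$ has measure zero.

Countably many such neighbourhoods cover all the points of this first kind. Hence, for almost every $f$, the map (8) is injective at every $\kappa$-spatial static critical string.

### 3.2 From coincidences to symmetries

It remains to prove that *if (8) is injective, then $\mathbf n$ is pinned.* Say that two relabellings $g,g'$ *match* if the windows of $\mathbf n^g$ and $\mathbf n^{g'}$ have the same Gram matrix. Fix a bent vertex $v$, and let $\alpha=\{u:c_u=c_v\}$. We proceed in four steps.

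• **Step 1: vertices with equal angles see the same clusters.** Let $g$ be a relabelling at $v$, and let $C$ be its class for a cluster $S$. Since $w_S$ contains the bond angle, every member of $C$ sits at a vertex of $\alpha$. The two covectors

$$
\frac1{|C|}\sum_{(u,\epsilon)\in C}dc_u\qquad\text{and}\qquad\frac1{|\alpha|}\sum_{u\in\alpha}dc_u
$$

belong to $V_{\mathbf n}$. The second is a class average for the cluster $(-1,0,0,0,0)$. Both restrict to $dc_v$ on $T_{\mathbf n}Y$, so by injectivity they are equal.

By Lemma 2(a), every $u\in\alpha$ then carries the same number of members of $C$. Consequently, for each $S$, the unordered pair of values of $w_S$ given by the two relabellings at $u$ is the same for all $u\in\alpha$.

• **Step 2: they have congruent windows.** Let $\bar g$ be the other relabelling at $v$, and choose $p$ for $g$ as in Lemma 2(b). A window is determined up to $O(3)$ by the scalar products of its links with this basis.

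If $g$ and $\bar g$ match, Step 1 shows that both relabellings at each $u\in\alpha$ agree with $g$ on every cluster. They therefore match $g$. In this case put $q=0$.

Otherwise there is $q\in I$ such that the cluster $(-1,0,p,q,q)$ distinguishes $g$ from $\bar g$. By Step 1, exactly one relabelling $g'$ at $u$ agrees with $g$ on this cluster. For each $m\in I$, some relabelling at $u$ agrees with $g$ on $(-1,0,p,q,m)$, and it can only be $g'$. Hence $g'$ matches $g$.

In both cases every $u\in\alpha$ carries a relabelling that matches $g$. Moreover, for every $m\in I$, the class of $g$ for the cluster $(-1,0,p,q,m)$ consists exactly of the relabellings that match $g$.

• **Step 3: a congruence of windows extends around the ring.** Let $g'$ match $g$. Put $\mathbf a=\mathbf n^g$, and let $\mathbf b$ be the image of $\mathbf n^{g'}$ under the orthogonal map for which $\mathbf b_j=\mathbf a_j$ on $I$.

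The next bent vertex is at the same distance $d\le2\kappa-2$ in both strings, and has the same angle in both. Shift the indices so that it becomes vertex $0$. Since $\rho-d\ge\kappa$, we now have

$$
\mathbf b_j=\mathbf a_j\qquad(-\rho\le j\le\kappa-1). \tag{9}
$$

Step 2, applied at the new vertex, gives $R\in O(3)$ such that either $\mathbf b_j=R\mathbf a_j$ on $I$, or $\mathbf b_j=-R\,\mathbf a_{-1-j}$ on $I$. In the first case $R=1$, because the links with $-\kappa\le j\le\kappa-1$ span $\mathbb R^3$. In the second case (9) gives, for $-\kappa\le j\le\rho-1$,

$$
\mathbf b_j=-R\,\mathbf a_{-1-j}=-R\,\mathbf b_{-1-j}=R^2\mathbf a_j .
$$

The same $2\kappa$ links show that $R^2=1$. Either way $\mathbf b_j=\mathbf a_j$ on the whole new window. Repeating the argument around the ring gives $\mathbf b=\mathbf a$.

Let $\Gamma\subset D_N$ be the group of relabellings that occur in symmetries of $\mathbf n$. We have shown that the relabellings that match $g$ are exactly those in $\Gamma g$.

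• **Step 4: no vector is allowed.** By Steps 2 and 3, the averages (7) for the clusters $(-1,0,p,q,m)$ include the $\Gamma$-averages of all the covectors in Lemma 2(b). These covectors span the cotangent space, so $V_{\mathbf n}$ contains every $\Gamma$-invariant covector.

Let $\boldsymbol\xi$ be allowed. Since $\mathbf G=0$, the form $\boldsymbol\xi\cdot d\mathbf G$ vanishes on rigid rotations, and by (5) it is $\Gamma$-invariant. It therefore belongs to $V_{\mathbf n}$. It vanishes on $T_{\mathbf n}Y$, because all strings in $Y$ are closed. Injectivity gives $\boldsymbol\xi\cdot d\mathbf G=0$, and hence $\boldsymbol\xi=0$.

This proves that the set $Z$ of those $f$ with an unpinned, $\kappa$-spatial, static critical string has measure zero. If $H_0$ is semialgebraic, then so is $Z$, by the Tarski–Seidenberg theorem. A semialgebraic set of measure zero lies in a proper algebraic subset [16]. Theorem 1 follows. ∎

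## 4. Existence And Simple Examples

We now consider the Coulomb–Pauli energy of [8, 9] with equal charges $e$ and $r_{\min}>0$,

$$
U=\sum_{j<k}\left[\frac{e^2}{r_{jk}}+\Big(\frac{r_{\min}}{r_{jk}}\Big)^{12}\right],\qquad
r_{jk}=\tfrac12\big|(\mathbf n_j+\dots+\mathbf n_{k-1})-(\mathbf n_k+\dots+\mathbf n_{j-1})\big|. \tag{10}
$$

The sums of links are read cyclically, and on closed strings $r_{jk}=|\mathbf x_k-\mathbf x_j|$. The function $U$ is fully symmetric and semialgebraic.

We first observe that pinning is stable.

**Lemma 3.** *Let $H$ be fully symmetric. Let $\mathbf n^*$ be a pinned, non-collinear local minimum among closed strings that is nondegenerate modulo rotations. Every fully symmetric Hamiltonian sufficiently $C^2$-close to $H$ has a unique critical string near $\mathbf n^*$, up to rotation. This string is a static local minimum.*

*Proof.* The implicit function theorem gives the unique nearby critical string $\mathbf n'$, which is a local minimum. Let $(g,R)$ be a symmetry of $\mathbf n^*$. Then $R^{-1}(\mathbf n')^g$ is another nearby critical string, so $\mathbf n'$ has a symmetry $(g,R')$ with $R'$ close to $R$.

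The average of $\epsilon R$ over the finite symmetry group of $\mathbf n^*$ is the projection onto the allowed vectors, which is zero. The average of $\epsilon R'$ therefore has norm less than one. By the selection rule it fixes the multiplier of $\mathbf n'$, so the multiplier vanishes. ∎

Our first example is the unknot. The minimality of the regular polygon goes back to Lükő [17], and to Exner [18] for charged rings. We repeat the Fourier argument because we also need nondegeneracy.

**Proposition 1.** *For every $N\ge5$ and all sufficiently small $f$, the regular planar $N$-gon is the unique minimum of $U+P_f$ among closed strings, up to rotation. It is static.*

*Proof.* Put $t=\pi/N$ and expand $\mathbf n_j=\sum_{k=1}^{N-1}\mathbf a_ke^{2ijkt}$, so that $\sum_k|\mathbf a_k|^2=1$. The mean of $r_{j,j+m}^2$ over $j$ is

$$
\bar s_m=\sum_k|\mathbf a_k|^2\,\frac{\sin^2 kmt}{\sin^2kt}.
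$$

For the regular polygon it is $s_m^*=\sin^2mt/\sin^2t$. We have $\bar s_m\le s_m^*$, because

$$
|\sin kmt|\,\sin t\le\sin kt\,\sin mt\qquad(1\le k,m\le N/2).
$$

For real $k,m\ge1$ with $kmt\le\pi/2$, this follows from the concavity of $y\mapsto\log\sin e^y$. When $kmt>\pi/2$, apply that case with $k$ replaced by $N/2m$, and use the monotonicity of $\sin kt$.

Let $\eta^2=\sum_{k=2}^{N-2}|\mathbf a_k|^2$. For $m=2$ we have the stronger bound

$$
s_2^*-\bar s_2\ge4(\cos^2t-\cos^22t)\,\eta^2 .
$$

The pair energy in (10) is a convex function of $r^2$ with negative derivative. Bounding it below by its tangent lines at the points $s_m^*$ gives $U-U_{\rm reg}\ge c\,\eta^2$ with $c>0$.

The coefficient of $e^{4ijt}$ in the identity $|\mathbf n_j|^2=1$ gives $\mathbf a_1\cdot\mathbf a_1=O(\eta)$. Also $2|\mathbf a_1|^2=1-\eta^2$. Up to errors $O(\eta)$, the real and imaginary parts of $\mathbf a_1$ are therefore orthogonal and of length $1/2$. Thus $\mathbf n$ lies within $O(\eta)$ of a regular polygon. The regular polygon is consequently the unique minimum of $U$, and it is nondegenerate modulo rotations.

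It is also pinned: the reflection in its plane confines an allowed vector to that plane, and the $N$-fold rotation confines it to the axis. For small $f$ the global minimum stays nearby, since the sublevel sets of $U$ are compact. By Lemma 3 it is static. By the proof of that lemma it keeps the $N$-fold rotation, so it is still the regular polygon. ∎

The Pauli term is only a finite barrier against the crossing of links, so the existence of knotted minima needs an argument.

**Proposition 2.** *For every knot type $K$ there are constants $N_K$ and $c_K>0$ with the following property. If $N\ge N_K$ and $e^2N\le c_K\,r_{\min}^{12}$, then $U+P_f$ has a ground state of type $K$ for all sufficiently small $f$.*

*Proof.* Let $m_{jk}$ be the separation of two vertices along the ring. Let $U_0$ be the sum (10) with $r_{jk}$ replaced by $m_{jk}$. Since $r_{jk}\le m_{jk}$, every pair contributes a nonnegative amount to $U-U_0$.

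Suppose that two non-adjacent links meet, at fractions $s$ and $s'$ of their lengths. Weight their endpoints so that the meeting point is the mean of each pair. The weighted mean of the four squared distances between the endpoints of different links is then

$$
s(1-s)+s'(1-s')\le\tfrac12 .
$$

So two vertices, necessarily non-adjacent, are within $1/\sqrt2$ of each other. If two adjacent links overlap, two vertices coincide. Every closed string that is not embedded therefore has $U-U_0>63\,r_{\min}^{12}$.

Now fix a smooth curve of type $K$. For every large $N$ it has an inscribed $N$-gon of the same type with equal sides. To obtain it, step along the curve with a fixed small chord, and adjust the chord by the intermediate value theorem. Rescale the sides to unit length. The chord–arc estimates for a smooth embedded curve give

$$
r_{jk}\ge m_{jk}/C,\qquad r_{jk}\ge m_{jk}\big(1-C\,m_{jk}^2/N^2\big),
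$$

with $C$ depending only on the curve. Hence $r_{jk}^{-a}-m_{jk}^{-a}\le C'm_{jk}^{2-a}/N^2$ for $a=1$ and $a=12$. Summing over the pairs gives

$$
U-U_0\le C''\big(e^2N+r_{\min}^{12}/N\big).
$$

For suitable $N_K$ and $c_K$ this is at most $r_{\min}^{12}$.

Take $f$ so small that $|P_f|\le r_{\min}^{12}$. A string of type $K$ whose energy does not exceed that of our trial polygon then has $U-U_0\le3r_{\min}^{12}$. A limit of such strings is embedded, and so it is again of type $K$. These strings form a nonempty compact set, on which the energy attains its minimum. ∎

## 5. Topology And Time Crystals

From now on we take $\kappa\ge N/2$, so that Theorem 1 applies to every knotted string.

Call a nontrivial knot type *pinnable* if some equilateral polygon of that type has a rotary reflection or two distinct mirror planes. A smooth representative with such a symmetry is enough. Its symmetry group is finite, so we may inscribe many equal chords in a fundamental arc and transport them by the group.

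Recall that a knot is *chiral* if it is not isotopic to its mirror image. It is *positive amphichiral* if some diffeomorphism of $\mathbb S^3$ reverses the orientation of space while preserving the knot and its direction.

**Theorem 2.** *Let $K$ be a nontrivial knot type.*

*(a) Suppose that $K$ is not pinnable, or that $N$ is prime, or that $K$ is a prime knot and $N$ is odd. Then, for every $H_0$ and almost every $f$, every local minimum of $H_0+P_f$ of type $K$ is a time crystal.*

*(b) Suppose that $K$ is pinnable. Then, for infinitely many $N$, there is a nonempty $C^2$-open set of fully symmetric Hamiltonians for which ground states of type $K$ exist and are all static.*

*(c) No chiral knot is pinnable. A hyperbolic knot is pinnable if and only if it is positive amphichiral.*

*Proof.* (a) By Theorem 1 and Lemma 1, it suffices to exclude the two kinds of symmetry. If $K$ is not pinnable, they are excluded by definition.

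A rotary reflection has even order and acts faithfully as a cyclic shift of the labels. It therefore requires $N$ to be even. A similar divisibility condition for lattice knots appears in [19].

A mirror plane meets the polygon in exactly two points. It exhibits $K$ as the connected sum of two mirror-image knots, so $K$ is composite. This settles the case of a prime knot with $N$ odd.

Finally, the product of two distinct mirrors is a nontrivial rotation that shifts the labels. If $N$ is prime, its powers give all shifts. The vertices then lie on a circle, and the polygon is planar and unknotted.

(b) Let $\mathbf n^*$ be a pinned polygon of type $K$. Subdividing its links and rescaling gives such polygons for infinitely many $N$. Let $A_1,\dots,A_l$ be the distinct Gram matrices of the relabellings of $\mathbf n^*$, and put

$$
Q(\mathbf n)=\prod_{i=1}^l\big\|\,\mathrm{Gram}(\mathbf n)-A_i\,\big\|^2 ,
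$$

where the norm is the Euclidean norm of the matrix entries. This Hamiltonian is fully symmetric and nonnegative. Its zeros are the finitely many rotation orbits obtained from $\mathbf n^*$ by relabelling and reflection. Each is a pinned, nondegenerate minimum.

For a fully symmetric Hamiltonian $C^2$-close to $Q$, the minimum over strings of type $K$ is attained, and only near these orbits. By Lemma 3 every such minimum is static.

(c) Mirrors and rotary reflections reverse the orientation of space, so a pinnable knot is not chiral. A hyperbolic knot is prime and so has no mirror plane. If it is pinnable, it has a rotary reflection, which preserves its direction. It is therefore positive amphichiral.

For the converse we use two known theorems. Every diffeomorphism of a hyperbolic knot pair $(\mathbb S^3,K)$ is isotopic, through diffeomorphisms of the pair, to one of finite order [15, 20]. Every smooth action of a finite group on $\mathbb S^3$ is conjugate to an orthogonal action [21, Theorem E].

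A positive amphichiral hyperbolic knot thus has a representative that is preserved, with its direction, by some $T\in O(4)$ of finite order and determinant $-1$. If $T$ fixed one point of the knot, it would fix all of them. The knot would then lie in a two-sphere and be trivial. So $T$ fixes no point of the knot.

On the other hand, $T$ has the eigenvalue $1$, so it fixes a point of $\mathbb S^3$. Stereographic projection from that point turns $T$ into an element of $O(3)$ of determinant $-1$. This is not a mirror, since a mirror would fix a point of the knot. It is therefore a rotary reflection. ∎

Parts (a) and (b) together characterize the knots that are generically timecrystalline for every $N$ and every $H_0$: they are exactly the knots that are not pinnable. Combining (a) with Section 4 gives the comparison between knot and unknot that was proposed in [8, 9].

**Theorem 3.** *Let $K$ be a nontrivial knot type, and suppose that $N\ge N_K$ and $e^2N\le c_Kr_{\min}^{12}$. Suppose also that $K$ is chiral, or that $N$ is prime, or that another hypothesis of Theorem 2(a) holds. Then, for all sufficiently small $f$ outside a proper algebraic subset of $\mathcal F$, the Hamiltonian $U+P_f$ has the following properties.*

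- *Its unknotted ground state is the regular polygon, which is at rest.*
- *It has ground states of type $K$, and each of them is a time crystal.*

As an illustration, consider the 35 prime knots with at most eight crossings. Seven are amphichiral, and these seven are hyperbolic. All except $8_{17}$ are positive amphichiral [22]. The pinnable knots in the list are therefore

$$
4_1,\quad 6_3,\quad 8_3,\quad 8_9,\quad 8_{12},\quad 8_{18}.
$$

The other 29 are generically time crystals for every $N$. They include the trefoil, and also $8_{17}$, so chirality is sufficient but not necessary. The figure-eight knot $4_1$ can be robustly at rest for suitable even $N$, but generically rotates for every odd $N$. Thus the deciding property of a knot is its symmetry and not its complexity.

For a trefoil with a threefold axis, the selection rule forces $\boldsymbol\lambda$ to lie along that axis. This agrees with the simulations in [8].

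## 6. Summary

We have shown that a knotted energy minimum of a closed Lie–Poisson string generically rotates, unless it has a rotary reflection or two mirror planes. Arbitrarily small five-link terms that respect all the symmetries of a ring of identical achiral monomers suffice to reach this generic behaviour.

As a consequence, chiral knots are generically time crystals for any number of links, and all nontrivial knots are when this number is prime. The exceptional knot types are exactly the pinnable ones. With Coulomb and Pauli repulsion, the same small corrections leave the unknot at rest.

The multiplier $\boldsymbol\lambda$ depends on how the energy is continued away from closed strings. Theorem 2(a) holds for every rotation invariant continuation, since $H_0$ is arbitrary. Our statements about rotation are generic ones. They do not decide whether a given knot rotates for the uncorrected energy (10) at prescribed parameter values, and they give no lower bound on the angular velocity.
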